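# Long-Time Ramsey Fringes in Double Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ramsey fringes of a two-dimensional double condensate are derived from the coupled Gross-Pitaevskii equations at strong nonlinearity, with kinetic energy and finite pulses included and with proved error bounds. The effective detuning gives the correct fringes at short interpulse times. For miscible condensates and strong pulses we obtain a law that holds for all interpulse times: the fringes at different radii lock to one mean frequency, whose asymmetry in the detuning is found in closed form. For immiscible condensates we prove that the components begin to separate.

## I. Introduction

Ramsey's method has been used to probe the relative phase of double condensates since the JILA experiment [1]. Later experiments, supported by simulations, found spatial dephasing [2] and periodic revivals [3]. Eschmann, Ballagh and Caradoc-Davies [4] showed numerically that in two dimensions the fringes vary across the cloud and are asymmetric in the detuning. They explained both effects qualitatively by an effective detuning, which fails once kinetic energy matters. The closest analytic treatment of that later stage is by Sinatra and Castin [5]. They linearised about a breathing three-dimensional mixture prepared by an instantaneous pulse. Within the Thomas-Fermi approximation they found a uniform drift of the relative phase, an oscillating collective mode, and a demixing instability. Such a calculation does not control the edge of the cloud or the accumulation of nonlinear effects. Rigorous wave approximations for long but finite times are known for a single untrapped condensate [6].

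In this paper we treat the full nonlinear problem of Ref. [4]. Our main result concerns miscible condensates. It gives the fringe frequency and its asymmetry with an error bound that holds for arbitrarily long interpulse times. It also gives the whole spatial pattern over times that grow as a power of the nonlinearity. The drift and oscillation in that pattern are the counterparts of those in Ref. [5]. To our knowledge the nonlinear bounds, their validity for all times, and the long-time asymmetry produced by finite pulses are new. We also justify the effective detuning at short times for both miscible and immiscible condensates, and show that miscibility is needed to keep the inversion small.

## II. Formulation

The condensate starts in the ground state of component 1. Two pulses of length $\tau=\pi/(2\Omega)$, with $\Omega=\sqrt{4V^2+\Delta^2}$, are separated by a time $T$. The Gross-Pitaevskii (GP) equations of Ref. [4] are

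$$
\begin{aligned}
i\partial_t\psi_1&=\left(-\nabla^2+\tfrac14r^2+C|\psi_1|^2+Cw|\psi_2|^2\right)\psi_1-V\psi_2,\\
i\partial_t\psi_2&=\left(-\nabla^2+\tfrac14r^2+C|\psi_2|^2+Cw|\psi_1|^2+\Delta\right)\psi_2-V\psi_1,
\end{aligned}
$$

with total norm one and with $V$ switched off between the pulses. We take $w>-1$, $w\neq1$, and put

$$
\mu=\sqrt{\frac{C}{2\pi}}\ge3,\quad \varepsilon=\frac1{2\mu},\quad L=\log\mu,\quad \alpha=\frac{1+w}2,\quad \beta=\frac{1-w}2 .
$$

Constants written $c$, or implied by $\lesssim$ and $O(\cdot)$, depend only on $w$.

We rescale by $\mathbf r=2\sqrt\mu\,\mathbf x$ and $\psi_j=\sqrt{\mu/C}\,u_j$, and write $n_j=|u_j|^2$, $n=n_1+n_2$ and $m=n_1-n_2$. The Thomas-Fermi density is then $p=(1-x^2)_+$, with $\int n=\int p=\pi/2$, and

$$
\frac i\mu\,\partial_tu=(-\varepsilon^2\nabla^2+x^2)u+N(u)+\frac1\mu\begin{pmatrix}0&-V\\-V&\Delta\end{pmatrix}u. \tag{1}
$$

Here $N=\partial F/\partial u^*$ and $F=\frac12(\alpha n^2+\beta m^2)\gtrsim|u|^4$. By the standard theory of defocusing equations in a harmonic trap [7], the solution exists for all times and is smooth and rapidly decreasing in space. By uniqueness it is radial.

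Let $\sigma=2u_1^*u_2$ and $\mathbf S=(\operatorname{Re}\sigma,\operatorname{Im}\sigma,m)$. Equation (1) gives

$$
\partial_t\mathbf S+\nabla\cdot\mathbf J=\mathbf S\times(2V,0,\Delta_{\rm eff}),\qquad \Delta_{\rm eff}=\Delta+(w-1)\mu m, \tag{2}
$$

with a current $|\mathbf J|\lesssim\varepsilon|u||\nabla u|$. The density $n$ obeys a continuity equation whose current has the same bound. The quantity $\Delta_{\rm eff}$ is the effective detuning of Ref. [4]. If $\mathbf J$ is dropped, a point of density $q$ carries a unit vector $\mathbf b(t;q)=(X,Y,Z)$ obeying

$$
\partial_t\mathbf b=\mathbf b\times\big(2V,\,0,\,\Delta+(w-1)\mu qZ\big),\qquad \mathbf b(0)=(0,0,1). \tag{3}
$$

The first pulse changes the mean interaction strength and sets the cloud breathing. We remove this motion by the scaling transformation, which is exact in two dimensions [8,9]. With $T$ counted from the end of the first pulse, let

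$$
\lambda^2=\cos^2T+\alpha\sin^2T,\qquad s=\int_0^T\frac{dT'}{\lambda^2}=\frac T{\sqrt\alpha}+O(1),\qquad \mathbf y=\frac{\mathbf x}\lambda,\qquad z=y^2,
$$

$$
(u_1,e^{i\Delta T}u_2)=\lambda^{-1}\exp\!\left(\frac{ix^2}{2\varepsilon\lambda}\frac{d\lambda}{dT}\right)v(\mathbf y,s).
$$

Since $d^2\lambda/dT^2+\lambda=\alpha/\lambda^3$, the evolution between the pulses becomes

$$
2i\varepsilon\,\partial_sv=(-\varepsilon^2\nabla^2+\alpha y^2)v+N(v). \tag{4}
$$

In this frame $p$ means $(1-z)_+$.

## III. Results

We begin with short times.

**Theorem 1.** *For all $V>0$, $\Delta$, $T$ and $0\le t\le T+2\tau$,*

$$
\|\mathbf S(t)-p\,\mathbf b(t;p)\|_2\lesssim\varepsilon\sqrt L\,e^{c\mu t}. \tag{5}
$$

The effective detuning is therefore asymptotically exact up to $t=L/(2c\mu)$, including in the case $w=2$ of Ref. [4]. In this range the local fringe frequency is $\omega(\Delta)=\Delta+(w-1)\mu pZ(\tau;p)$. Equation (3) gives $|\partial_tZ|\le2V\sqrt{1-Z^2}$, so $Z(\tau)\ge\cos(\pi V/\Omega)$. Hence, inside the cloud and for $\Delta\ne0$,

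$$
\frac{\omega(\Delta)+\omega(-\Delta)}{w-1}\ge2\mu p\cos\frac{\pi V}{\Omega}>0 .
$$

The asymmetry thus has the sign of $w-1$ at every pulse strength.

For long times we consider strong pulses, and define

$$
h=\frac{\mu+|\Delta|}V,\qquad \eta=h^2+\varepsilon\sqrt L,\qquad \rho=\left(\frac{\eta^2}{\varepsilon}\right)^{1/3},\qquad d=\frac\Delta{2V},\qquad \kappa=\frac{(w-1)\mu}{2V}.
$$

The parameter $\rho$ is small when $\mu\gg1$ and $\mu h^4\ll1$. We will show that the first pulse leaves approximately the inversion

$$
m_*=\gamma_1p+\gamma_2p^2+\gamma_3p^3,\qquad \gamma_1=d^2,\quad \gamma_2=\frac{\pi-2}4\,d\kappa,\quad \gamma_3=\frac\pi{32}\,\kappa^2 . \tag{6}
$$

Let $P_l$ be the Legendre polynomial of argument $1-2z$. On $0\le z\le1$ we have $m_*=\sum_l m_lP_l$, where the only nonzero coefficients are

$$
m_0=\frac{\gamma_1}2+\frac{\gamma_2}3+\frac{\gamma_3}4,\quad
m_1=\frac{\gamma_1}2+\frac{\gamma_2}2+\frac{9\gamma_3}{20},\quad
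m_2=\frac{\gamma_2}6+\frac{\gamma_3}4,\quad m_3=\frac{\gamma_3}{20}.
$$

Both $m_0$ and $m_1$ are positive definite forms in $(d,\kappa)$, and so are comparable to $h^2$. The fringe phase $\Theta(z,T)$ is defined by $\sigma=i|\sigma|e^{-i\Theta}$ just before the second pulse.

**Theorem 2.** *Let $|w|<1$. There are $K,\rho_0>0$, depending only on $w$, such that the following holds for $\rho\le\rho_0$ and every $T\ge0$, with $\delta=K\rho^2$ and $I=[\delta,1-\delta]$.*

*(a) The coherence $\sigma$ does not vanish for $z\in I$, so $\Theta$ is defined there by continuity, starting from $|\Theta|<\pi/2$ at $T=0$. For any imaging function $\chi$ with $|\chi|\le1$ and $|\nabla\chi|\le\mu$, the density after the second pulse obeys*

$$
\int\chi\,n_2^{\rm out}\,d^2x=\int_{y^2\in I}\chi(\lambda\mathbf y)\,p\cos^2\frac\Theta2\,d^2y+O(\rho). \tag{7}
$$

*(b) For all $z,z'\in I$,*

$$
|\Theta(z,T)-\Theta(z',T)|\lesssim\mu\eta\sqrt L,\qquad |\Theta(z,T)-\omega_\infty T|\lesssim\mu\eta\big(\sqrt L+\rho T\big), \tag{8}
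$$

*where*

$$
\omega_\infty=\Delta+(w-1)\mu\,m_0/\sqrt\alpha .
$$

*(c) Let $\omega_l=\sqrt{(1-w)l(l+1)}$ and*

$$
\Theta_*=\Delta T+(w-1)\mu\left[m_0s+\sum_{l=1}^3m_lP_l\,\frac{\sin\omega_ls}{\omega_l}\right]. \tag{9}
$$

*Then*

$$
\|\Theta-\Theta_*\|_{L^2(I)}\lesssim\mu\eta\left[\sqrt{\rho(1+T)}+\rho(1+T)\right]. \tag{10}
$$

The local model (3) predicts phase differences across the cloud that grow linearly with $T$. By (8), the true differences stay bounded for ever. As $T\to\infty$ the mean frequency $\Theta/T$ becomes the same throughout $I$, and lies within $O(\mu\eta\rho)$ of $\omega_\infty$. The long-time asymmetry is

$$
\omega_\infty(\Delta)+\omega_\infty(-\Delta)=\frac{(w-1)\mu}{4V^2}\sqrt{\frac2{1+w}}\left[\Delta^2+\frac\pi{64}(w-1)^2\mu^2\right]. \tag{11}
$$

It is as large near the edge, where the local model predicts almost none, as near the centre.

If $h=\mu^{-a}$ with $1/4<a<2/3$, the relative error in the shift $\omega_\infty-\Delta$ and in (11) tends to zero as $\mu\to\infty$. For $a=1/2$ the shift is of order one and its error is $O(\mu^{-1/3}L^{5/6})$. The error (10) then vanishes for $T\ll\mu^{1/3}L^{-4/3}$, far beyond the range $L/\mu$ of Theorem 1. Since $\omega_1:\omega_2:\omega_3=1:\sqrt3:\sqrt6$, the modulation in (9) is quasiperiodic. Irregular fringe spacing therefore occurs even without an instability.

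In the immiscible case the inversion does not stay of order $h^2$.

**Theorem 3.** *Let $w>1$ and $h^2\ge\varepsilon\sqrt L$. There is a constant $c$ such that, for any $G\ge1$ with $cG^5\mu h^4\le1$, the inversion between the pulses reaches $\|m\|_2\ge Gh^2$ at some time*

$$
T\le\frac12\sqrt{\frac{w+1}{w-1}}\,\log G+c .
$$

Initially $\|m\|_2\lesssim h^2$, and $G$ can be of order $(\mu/L)^{1/5}$.

We now prove these statements. The main idea for Theorem 2 is that the conserved energy of (4) bounds every neglected term once and for all. Errors in the Legendre moments of the phase then grow at most linearly in time.

**Proof of Theorem 1.** We use a relative energy estimate, in the spirit of the modulated energy method [10]. Let

$$
H_0=-\varepsilon^2\nabla^2+(x^2-1)_+,\qquad (f,g)=\operatorname{Re}\int f^\dagger g,\qquad \|f\|_*^2=(f,H_0f).
$$

Since $x^2=(x^2-1)_++1-p$, the initial ground state $\phi$ minimises $\|\phi\|_*^2+\frac12\|\phi^2-p\|_2^2$ at fixed norm. The trial function $\min(\sqrt p,\varepsilon^{-1/3}p)$, once normalised, gives

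$$
\|\phi\|_*+\|\phi^2-p\|_2\lesssim\varepsilon\sqrt L . \tag{12}
$$

It follows that $\|\phi^2-p\|_1\lesssim\varepsilon\sqrt L$ too. By the maximum principle $\phi^2$ is at most its Lagrange multiplier. This is at most twice the energy per particle, so $\phi\lesssim1$.

Absorb a factor $e^{-i\Delta t}$ into $u_2$. Equation (1) becomes $\partial_tu=-i\mu[H_0u+Mu+N(u)]$. Here $M$ is $1-p$ plus a spatially constant Hermitian matrix of norm $V(t)/\mu$, and $\int V(t)\,dt\le\pi/2$.

Let $U$ solve the same equation without $H_0$, with $U(0)=(\phi,0)$. Then $|U|=\phi$ and $|\partial_tU|\lesssim\mu+V(t)$. When the phase factor is restored, the spin density of $U$ is $\mathbf S_U=\phi^2\mathbf b(t;\phi^2)$. Differentiating the equation for $U$ in space gives $|\nabla U|\lesssim e^{c\mu t}(|\nabla\phi|+\phi)$, so

$$
\|U\|_*+\|N(U)\|_*\lesssim\varepsilon\sqrt L\,e^{c\mu t}.
$$

Put $D=u-U$, $W=N(u)-N(U)$ and

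$$
\mathcal H=\|u\|_*^2+\int[F(u)-F(U)-F'(U)D]+K_0\|D\|_2^2 .
$$

The integrand is $F(D)+O(|D|^2+|D|^3)$. For a large constant $K_0$, therefore, $\mathcal H\gtrsim\|u\|_*^2+\|D\|_2^2+\|D\|_4^4$. On differentiating in time, the terms pairing $H_0u$ with $W$ cancel, leaving

$$
\begin{aligned}
\tfrac12\partial_t\mathcal H={}&-\mu\big(H_0u,\,iMu+iN(U)\big)-\mu(W,iMD)+\big(W-N'(U)D,\,\partial_tU\big)\\
&+K_0\mu\big[(U,iH_0u)-(D,iW)\big].
\end{aligned}
$$

Only $\nabla p$ contributes to $(H_0u,iMu)$, which is $O(\varepsilon\|u\|_*)$. The other terms containing $H_0$ are bounded by the Cauchy-Schwarz inequality for $\|\cdot\|_*$. In the rest we use $|W|\lesssim|D|+|D|^3$ and $|W-N'(U)D|\lesssim|D|^2+|D|^3$. Thus

$$
\partial_t\mathcal H\lesssim(\mu+V(t))(\mathcal H+\varepsilon^2Le^{c\mu t}),
$$

and Gronwall's inequality gives $\mathcal H\lesssim\varepsilon^2Le^{c\mu t}$. Quadratic quantities formed from $u$ and from $U$ differ by $O(|D|+|D|^2)$, so

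$$
\|u\|_*+\|n-\phi^2\|_2+\|\mathbf S-\mathbf S_U\|_2\lesssim\varepsilon\sqrt L\,e^{c\mu t}. \tag{13}
$$

Finally, (3) gives $|\partial_q\mathbf b|\lesssim e^{c\mu t}$, so (12) lets us replace $\phi^2$ by $p$. ∎

**The two pulses.** Let $\rho$ be small, so that $h$ is small and $\mu\tau\le h$. In this part primes denote derivatives with respect to $\xi=2Vt$, and $k=\kappa q$. During the first pulse, (3) gives

$$
Y=-Z',\qquad X=d(1-Z)+\tfrac k2(1-Z^2),\qquad Z''+Z=(d+kZ)X .
$$

The right side of the last equation is $O(h^2)$, and the pulse ends at $\xi=\pi/2-\pi d^2/4+O(h^4)$. Hence $Y(\tau)=1+O(h^2)$. One iteration about $Z=\cos\xi$ gives

$$
\begin{aligned}
Z(\tau)&=\frac{\pi d^2}4+\int_0^{\pi/2}\cos\xi\,(d+k\cos\xi)\left[d(1-\cos\xi)+\tfrac k2\sin^2\xi\right]d\xi+O(h^4)\\
&=d^2+\frac{\pi-2}4\,dk+\frac\pi{32}\,k^2+O(h^4).
\end{aligned}
$$

Together with (12) and (13), this shows that at $t=\tau$

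$$
\|u\|_*+\|n-p\|_2+\|m\|_2+\|n-S_2\|_2\lesssim\eta . \tag{14}
$$

Moments of $m$ are known more accurately. For $\chi$ as in Theorem 2, let $\mathbf Q=\int\chi(\mathbf S-\mathbf S_U)$. Equations (2) and (13) give

$$
\partial_t\mathbf Q=\mathbf Q\times(2V,0,\Delta)+O(\mu\varepsilon\sqrt L).
$$

The first term is a rotation, so $|\mathbf Q(\tau)|\lesssim h\varepsilon\sqrt L\le\eta^{3/2}$. Replacing $\phi^2Z(\tau;\phi^2)$ by $m_*$ costs $O(\eta^2)$ in $L^1$. Hence

$$
\left|\int\chi\,\big(m(\tau)-m_*\big)\right|\lesssim\eta^{3/2}. \tag{15}
$$

For the second pulse consider $\mathcal E=\int(\varepsilon^2|\nabla u|^2+x^2n+F)$. It is $O(1)$ by (14) and is conserved between the pulses. During a pulse $|\partial_t\mathcal E|=2V|\beta\int mS_2|\lesssim V\mathcal E$, so it remains $O(1)$ for every $T$. By (2), the vector $\int\chi\mathbf S$ then precesses about the first axis at rate $2V$, with a forcing $O(\mu+|\Delta|)$. Also $\partial_t\int\chi n=O(\mu)$. Therefore

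$$
\int\chi\,n_2^{\rm out}=\frac12\int\chi\,(n+S_2)+O(h), \tag{16}
$$

with the right side evaluated just before the second pulse.

**Proof of Theorem 2.** From now on densities refer to $v$, and primes denote $\partial_z$. We have $d^2y=\pi\,dz$ and $|\nabla f|^2=4z|f'|^2$ for radial $f$. Up to an additive constant, the conserved energy of (4) is

$$
\mathcal F=\int\left[\varepsilon^2|\nabla v|^2+\frac\alpha2(n-p)^2+\alpha(z-1)_+n+\frac\beta2m^2\right]d^2y .
$$

By (14), $\mathcal F\lesssim\eta^2$. For $|w|<1$ every term is nonnegative, so for all $s$

$$
\varepsilon^2\|\nabla v\|_2^2+\sum_j\|n_j-p/2\|_2^2+\int(z-1)_+n\,dz\lesssim\eta^2 . \tag{17}
$$

Since $\varepsilon\le\eta$, we have $\eta\le\rho^3$. Once $K\ge1$ is fixed, it follows that

$$
\delta^{1/2}\eta+\eta^2/\delta+\eta^{3/2}\lesssim\rho\eta . \tag{18}
$$

*Step 1: there are no zeros in $I$.* Let $g=0$ or $g=p/2$. Suppose that a radial function $f$ obeys $\varepsilon\|\nabla f\|_2+\||f|^2-g\|_2\lesssim\eta$. We claim that $||f|^2-g|\le p/8$ on $I$ if $K$ is large.

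Suppose this fails at $z_0\in I$, and put $p_0=1-z_0$. Consider the interval $[z_0,z_0+\ell]$, where $\ell=c_1z_0p_0\varepsilon^2/\eta^2\le c_1p_0$. On it $p$ varies by at most $c_1p_0$. By the Cauchy-Schwarz inequality, $|f|$ varies by

$$
O\big(\sqrt{\ell/z_0}\;\eta/\varepsilon\big)=O(\sqrt{c_1p_0}).
$$

For a small constant $c_1$ we therefore have $||f|^2-g|\ge p_0/16$ on the whole interval. This gives $p_0^2\ell\lesssim\eta^2$, that is, $z_0p_0^3\lesssim\rho^6$. But on $I$ we have $z_0p_0^3\ge\delta^3/2=K^3\rho^6/2$, a contradiction for large $K$. We fix such a $K$, and take $\rho_0$ small enough that $\delta\le1/8$.

Taking $f=v_j$ shows that $3p/8\le n_j\le5p/8$ on $I$ for all $s$. We may thus write $v_j=R_je^{i\theta_j}$ there, with smooth phases, and $\Theta=\Delta T+\theta_1-\theta_2+\pi/2$.

At $s=0$ we can also take $f=(v_1+iv_2)/\sqrt2$ and $g=0$, by (14), since $|f|^2=(n-S_2)/2$. This gives $S_2>0$ on $I$, so the branch $|\Theta|<\pi/2$ can be chosen. Moreover $p\Theta^2\lesssim|\sigma|(1-\cos\Theta)\le n-S_2$. Hence

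$$
\int_I\Theta(z,0)^2\,dz\lesssim\eta\,\delta^{-1/2}\lesssim\rho^2 . \tag{19}
$$

Let $\vartheta=\varepsilon(\Theta-\Delta T)$ on $I$, extended continuously by constants to $[0,1]$. Equation (17) and the Cauchy-Schwarz inequality give

$$
\int_0^1zp\,\vartheta'^2\,dz\lesssim\eta^2,\qquad \max\vartheta-\min\vartheta\lesssim\eta\sqrt{\log(1/\delta)} . \tag{20}
$$

Since $\log(1/\delta)\lesssim L$, this proves the first bound in (8).

On $I$, both $n$ and $|\sigma|$ differ from $p$ by $O(\sum_j|n_j-p/2|)$. By (17) the mass outside $I$ is $O(\rho)$. Also $h\le\rho$. Substituting $S_2=|\sigma|\cos\Theta$ in (16) proves (a).

*Step 2: moment equations.* We use the standard properties

$$
|P_l|\le1,\quad |P_l'|\le l(l+1),\quad -(zpP_l')'=l(l+1)P_l,\quad \int_0^1P_l^2\,dz=\frac1{2l+1}.
$$

Fix $0\le l\le\delta^{-1/4}$. Let $\tilde P_l$ equal $P_l$ on $I$, extended continuously by constants to $[0,\infty)$. Let $\zeta$ vanish outside $I$, equal one on $[2\delta,1-2\delta]$, and be linear in between. Put $\chi_l=\zeta(P_l+e_l)$, where the constant $e_l=O(\delta)$ is chosen so that $\int_0^1(\chi_l-P_l)\,dz=0$. Define

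$$
A_l=\int_0^\infty m\tilde P_l\,dz,\qquad B_l=\int_I\vartheta\chi_l\,dz,\qquad \vartheta_l=\int_0^1\vartheta P_l\,dz .
$$

The function $\chi_l-P_l$ has mean zero and $L^1$ norm $O(\delta)$. So (20) gives $|B_l-\vartheta_l|\lesssim\delta^{3/4}\eta$, and hence

$$
(l+1)|B_l-\vartheta_l|\lesssim\rho\eta . \tag{21}
$$

Splitting the integral at $z=1+\delta$ and using (17) gives $\int_1^\infty|m|\,dz\lesssim\delta^{1/2}\eta+\eta^2/\delta$. Also $\|\chi_l-\tilde P_l\|_{L^2(0,1)}\lesssim\delta^{1/2}$. By (18), therefore,

$$
\int_I m\chi_l\,dz=A_l+O(\rho\eta). \tag{22}
$$

The continuity equations of (4) give exactly

$$
\partial_sA_l=4\varepsilon\int_Iz\,(n_1\theta_1'-n_2\theta_2')P_l'\,dz .
$$

Replacing $n_j$ by $p/2$ costs at most a constant times

$$
l^2\delta^{-1/2}\,\|n_j-p/2\|_2\left(\varepsilon^2\int_Izp\,\theta_j'^2\,dz\right)^{1/2}\lesssim l^2\delta^{-1/2}\eta^2\lesssim l\rho\eta .
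$$

What remains is $2\int_0^1zp\,\vartheta'P_l'\,dz=2l(l+1)\vartheta_l$.

In the difference of the two phase equations the trap and the total density cancel. On $I$ we have exactly

$$
\partial_s\vartheta=-\beta m+r_1-r_2,\qquad r_j=2\varepsilon^2\left[\frac{(zR_j')'}{R_j}-z\theta_j'^2\right].
$$

Integration by parts gives

$$
\int_I\chi_lr_j\,dz=2\varepsilon^2\int_Iz\left[\chi_l\left(\frac{R_j'^2}{R_j^2}-\theta_j'^2\right)-\chi_l'\frac{R_j'}{R_j}\right]dz .
$$

Here $R_j^2\gtrsim p\ge\delta$ and $\int_I\chi_l'^2p^{-1}dz\lesssim\delta^{-2}$. By (17), the two terms are $O(\eta^2/\delta)$ and $O(\varepsilon\eta/\delta)$. Both are $O(\rho\eta)$.

Using (21) and (22), we obtain, uniformly in $s$ and $l$,

$$
\partial_sA_l=2l(l+1)B_l+O(l\rho\eta),\qquad \partial_sB_l=-\beta A_l+O(\rho\eta). \tag{23}
$$

The function $\tilde P_l(x^2)$ has gradient $O(1/\rho)=O(\mu^{1/3})$, so it is admissible in (15). Together with (19), this gives the initial values

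$$
A_l(0)=\frac{m_l}{2l+1}+O(\rho\eta),\qquad B_l(0)=O(\rho\eta). \tag{24}
$$

*Step 3: summing the modes.* For $l\ge1$, (23) is a forced oscillator of frequency $\sqrt{2\beta l(l+1)}=\omega_l\gtrsim l$. The forcing in the first equation enters $B_l$ with a factor $\beta/\omega_l$. For $l=0$ that forcing vanishes. Hence

$$
\left|\vartheta_l(s)+\frac{\beta m_l}{2l+1}\frac{\sin\omega_ls}{\omega_l}\right|\lesssim\rho\eta(1+s), \tag{25}
$$

where $\sin(\omega_0s)/\omega_0$ means $s$.

Now $\vartheta_0$ is the mean of $\vartheta$, and $-\beta/\varepsilon=(w-1)\mu$. The case $l=0$ of (25), with (20) and $s=T/\sqrt\alpha+O(1)$, completes the proof of (b).

For (c), put $\vartheta_*=\varepsilon(\Theta_*-\Delta T)$. It also obeys the first bound in (20). We apply (25) to the modes $l\le l_0$ of $\vartheta-\vartheta_*$. The higher modes are bounded through $\int zp\,(\vartheta'-\vartheta_*')^2dz\lesssim\eta^2$, in which mode $l$ has weight $l(l+1)$. For any integer $0\le l_0\le\delta^{-1/4}$, Parseval's identity then gives

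$$
\|\vartheta-\vartheta_*\|_{L^2(0,1)}^2\lesssim(l_0+1)^2\rho^2\eta^2(1+s)^2+\frac{\eta^2}{(l_0+1)^2}.
$$

Choosing $l_0$ to be the integer part of $\delta^{-1/4}(1+s)^{-1/2}$ yields (10). ∎

**Proof of Theorem 3.** Steps 1 and 2 used miscibility only to obtain (17). They used the definition of $\eta$ only through $\eta\ge h^2+\varepsilon\sqrt L$. We may therefore take $\eta=2Gh^2$, with $\rho$ redefined accordingly. The hypothesis gives $G\rho\le2c^{-1/3}$, which is small for large $c$.

Suppose that the inversion has norm below $Gh^2$ in the laboratory frame for $0\le s\le s_1$. In the scaled frame its norm is then at most $\sqrt\alpha\,Gh^2$. The only negative term in $\mathcal F$ is $O(\eta^2)$, so (17) holds on this interval, and with it (23) and (24).

Now $\beta<0$. For $l=1$, with $\nu=\sqrt{2(w-1)}$, these equations give

$$
A_1(s_1)=\frac{m_1}3\cosh\nu s_1+O(G\rho h^2e^{\nu s_1})\gtrsim h^2e^{\nu s_1}.
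$$

On the other hand, (17) and (22) give $|A_1|\lesssim Gh^2$. Thus $\nu s_1\le\log G+O(1)$. The stated time follows from $T=\sqrt\alpha\,s+O(1)$. ∎

## IV. Conclusions

We have derived the Ramsey fringes of a double condensate from the full two-dimensional GP equations. The effective detuning describes them for times of order $\log\mu/\mu$. For miscible components and strong pulses, kinetic energy then locks the fringes to a common mean frequency. The spatial variation of the phase stays bounded, while the detuning asymmetry persists for all interpulse times and is given by (11). Interactions of this type occur in the $F=1$, $m_F=\pm1$ mixture of sodium, where $w\approx0.93$ [11].

The results are asymptotic in the nonlinearity. We have not evaluated the constants, so they give no numerical error bar at the value $C=200$ used in Ref. [4]. The long-time proofs use the radial symmetry of the problem, and do not cover nonradial noise or effects beyond the mean field. For immiscible components we have proved that the inversion grows, but we give no formula for the later fringes.

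## References

[1] D. S. Hall, M. R. Matthews, C. E. Wieman and E. A. Cornell, Phys. Rev. Lett. **81**, 1543 (1998).

[2] R. P. Anderson, C. Ticknor, A. I. Sidorov and B. V. Hall, Phys. Rev. A **80**, 023603 (2009); arXiv:0904.2062.

[3] M. Egorov *et al.*, Phys. Rev. A **84**, 021605(R) (2011); arXiv:1012.3813.

[4] A. Eschmann, R. J. Ballagh and B. M. Caradoc-Davies, *Formation of Ramsey Fringes in Double Bose-Einstein Condensates*, arXiv:cond-mat/9903013.

[5] A. Sinatra and Y. Castin, Eur. Phys. J. D **8**, 319 (2000); arXiv:cond-mat/9904353.

[6] F. Béthuel, R. Danchin and D. Smets, J. Anal. Math. **110**, 297 (2010); arXiv:0809.3512.

[7] R. Carles, Commun. Math. Sci. **9**, 937 (2011).

[8] Yu. Kagan, E. L. Surkov and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996).

[9] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[10] T.-C. Lin and P. Zhang, Commun. Math. Phys. **266**, 547 (2006).

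[11] T. Bienaimé *et al.*, Phys. Rev. A **94**, 063652 (2016).
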